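\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\im}{Im}
\newcommand{\const}{\mathrm{const}}

\title{Bogoyavlensky chain and the shape of the decay wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics, as $t\to+\infty$ along rays, of the solution of the Bogoyavlensky chain of any order $p$ with a unit step as the initial condition. For $p\ge2$ the decay wave has two zones. The first is a $(p+1)$-periodic pattern with an explicit algebraic envelope. The second, absent in the Volterra chain, is a modulated elliptic wave, which we determine up to its phase. The boundaries of both zones are computed. The proof represents the Wronskians of the generating functions for Fuss--Catalan numbers as partition functions of a discrete Coulomb gas.
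\end{abstract}

\section{Partition function}

This paper concerns the Bogoyavlensky chain of order $p\ge1$ \cite{Narita,Bog}
\begin{equation}\label{BL}
 u_j'=u_j\sum_{i=1}^p(u_{j+i}-u_{j-i})
\end{equation}
on the half-line, with the step data
\begin{equation}\label{step}
 u_j(t)=0,\quad j\le0,\qquad u_j(0)=1,\quad j\ge1.
\end{equation}
We write $q=p+1$ and $R=q^q/p^p$. The case $p=1$ is the Volterra chain. Adler and Shabat \cite{AS} solved it by means of Catalan numbers, found the asymptotics at fixed $j$, and noticed that Fuss--Catalan numbers appear for $p>1$. Adler \cite{A} proved this observation and extended the exact solution and the fixed-$j$ asymptotics to all $p$. These solutions are ratios of Wronskians whose size grows with $j$, so they do not reveal the shape of the wave produced by the step. For $p=1$, Adler and Suleimanov \cite{ASu} recently constructed formal expansions of this wave, including corrections and a Painlev\'e~II front. Their leading term for $t>0$ is a pair of smooth self-similar curves, one for each parity of $j$. We know of no published description of the profile for $p\ge2$.

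Our result, Theorem \ref{th}, describes it for all $p$. There are two explicit velocities $\xi_1\le\xi_2$. For $j/t<\xi_1$ the solution approaches a $q$-periodic pattern, for $\xi_1<j/t<\xi_2$ it approaches an elliptic travelling wave, and for $j/t>\xi_2$ it tends to $1$. The middle zone is nonempty exactly when $p\ge2$. Modulated elliptic waves are familiar from steps between two nonzero levels \cite{V}, but they do not arise in the Volterra chain with a zero boundary.

The tools come from the theory of discrete orthogonal polynomial ensembles \cite{J,BB,BGG}. The use of a constrained equilibrium problem for an integrable chain goes back to Deift and McLaughlin \cite{DM}, and the expansion in Statement \ref{st:Z} is of the type known for hypergeometric tau functions \cite{OS}.

Let $B(z)=1+z+\dots$ solve $B=1+zB^q$. For $i\ge1$ we have $B^i=\sum_\ell C_{i,\ell}z^\ell$, with the generalized Catalan numbers $C_{i,\ell}$ as coefficients. Put $F_0=1$ and
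\[
 C_{i,\ell}=\frac{i\,(q\ell+i-1)!}{\ell!\,(p\ell+i)!},\qquad
 F_i(t)=\sum_{\ell\ge0}C_{i,\ell}\frac{t^\ell}{\ell!},\qquad
 \tau_{N,k}=\Wr(F_k,\dots,F_{k+N-1}),\quad \tau_{0,k}=1,
\]
where $\Wr$ is the Wronskian. The next statement is Adler's solution \cite{A} in a slightly different basis.

\begin{statement}\label{st:tau}
Let $f_{k+q(N-1)}=\tau_{N,k}$ for $1\le k\le q$, $N\ge0$. The solution of (\ref{BL}), (\ref{step}) is
\begin{equation}\label{utau}
 u_j=\frac{f_{j+p}f_{j-q}}{f_{j-1}f_j}=\frac{\tau_{N+1,k-1}\,\tau_{N-1,k}}{\tau_{N,k-1}\,\tau_{N,k}},\qquad j=k+q(N-1)\ge1.
\end{equation}
\end{statement}
\begin{proof}
The identity $(B^i-1)/z=B^q+\dots+B^{i+p}$ gives $F_i'=F_q+\dots+F_{i+p}$. Hence $\tau_{N+1,0}=\tau_{N,q}$, and the two ratios in (\ref{utau}) agree. Jacobi's identity for Wronskians shows that they equal $(\log f_j/f_{j-1})'$. Taking the logarithmic derivative of (\ref{utau}) now gives (\ref{BL}). At $t=0$, replacing $B^{k+i}$ by $B^k(B-1)^i=z^i+\dots$ makes the Wronskian matrix unit triangular, so $\tau_{N,k}(0)=1$.
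\end{proof}

From now on $t>0$. For integers $a,b\ge0$ and for a weight $w$ on $\{0,1,2,\dots\}$, set
\[
 w_{a,b}(\ell)=\frac{t^\ell\,(q\ell+a)!}{\ell!^2\,(p\ell+b)!},\qquad
 Z_n[w]=\sum_{0\le\ell_1<\dots<\ell_n}\Delta(\ell)^2\,w(\ell_1)\cdots w(\ell_n),
\]
where $\Delta$ is the Vandermonde determinant. The terms of $Z_n[w]$, divided by their sum, define a probability distribution for $n$ particles. We call it the ensemble $(n,w)$.

\begin{statement}\label{st:Z}
For every $k\ge1$,
\[
 \tau_{N,k}=\kappa_{N,k}\,t^{-N(N-1)/2}Z_N[w_{k-1,k+N-1}],\qquad
 \kappa_{N,k}=\prod_{k\le i\le i'<k+N}(qi'-pi).
\]
\end{statement}
\begin{proof}
By the Cauchy--Binet formula, $\tau_{N,k}$ is the sum over $\ell_1<\dots<\ell_N$ of
\[
 \det(C_{i,\ell_s})\,\Delta(\ell)\,t^{-N(N-1)/2}\prod_s\frac{t^{\ell_s}}{\ell_s!},
\]
where $k\le i<k+N$. We have
\[
 C_{i,\ell}=\frac{i\,(q\ell+k-1)!}{\ell!\,(p\ell+k+N-1)!}\,\pi_i(\ell),\qquad
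 \pi_i(\ell)=\prod_{k\le i'<i}(q\ell+i')\prod_{i<i'<k+N}(p\ell+i').
\]
The polynomials $\pi_i$ have degree $N-1$, so $\det(\pi_i(\ell_s))$ is a constant multiple of $\Delta(\ell)$. At the points $-k/q,\dots,-(k+N-1)/q$ this matrix is triangular, which gives the constant $\prod_{i<i'}(qi'-pi)$ (cf.~\cite[Lemma 3]{K}).
\end{proof}

Let $P_n$ be the monic orthogonal polynomials for $w$, and let $h_n=Z_{n+1}[w]/Z_n[w]$ be their squared norms. We use the formulas of Heine and Christoffel \cite{Sz}:
\begin{equation}\label{Heine}
\begin{aligned}
 Z_n[(\ell-x)w]&=(-1)^nP_n(x)Z_n[w],\\
 Z_n[(\ell-x_1)(\ell-x_2)w]&=\frac{P_{n+1}(x_1)P_n(x_2)-P_n(x_1)P_{n+1}(x_2)}{x_1-x_2}\,Z_n[w].
\end{aligned}
\end{equation}
They express the solution through the Weyl function
\[
 M(x)=\frac{h_NP_{N-1}(x)}{h_{N-1}P_N(x)}.
\]

\begin{statement}\label{st:M}
\textup{(a)} For any $k\ge2$, the last ratio in (\ref{utau}) equals $(M(x_2)-M(x_1))/t$, where $w=w_{k-2,k+N-1}$, $x_1=-(k-1)/q$ and $x_2=-(k+N-1)/p$.

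\textup{(b)} For $k=1$ it equals $\dfrac{x_2M(x_2)}{t(M(x_2)-M(0))}$, where $w=w_{0,N}$ and $x_2=-N/p$.

\textup{(c)} For $k\ge1$, the ratio $\tau_{N,k+q}/\tau_{N+1,k}$ is the probability that the site $0$ is occupied in the ensemble $(N+1,w_{k-1,k+N})$.
\end{statement}
\begin{proof}
(a) The weights of $\tau_{N+1,k-1}$, $\tau_{N,k}$, $\tau_{N,k-1}$ and $\tau_{N-1,k}$ are $w$, $q(\ell-x_1)w$, $p(\ell-x_2)w$ and $pq(\ell-x_1)(\ell-x_2)w$. The constants $\kappa$ contribute $q(k+N-1)-p(k-1)=pq(x_1-x_2)$, and the powers of $t$ contribute $1/t$. It remains to apply (\ref{Heine}).

(b) The ratio is $\tau_{N,q}\tau_{N-1,1}/(\tau_{N,1}\tau_{N-1,q})$. Here the constants $\kappa$ contribute $q$, and $w_{p,N+p}(\ell-1)=\ell w(\ell)/(qt)$. The ratio therefore equals
\[
 \frac1t\,\frac{Z_N[\ell w]\,Z_{N-1}[(\ell-x_2)w]}{Z_N[w]\,Z_{N-1}[\ell(\ell-x_2)w]},
\]
and we apply (\ref{Heine}) again.

(c) We have $\ell^2w_{k-1,k+N}(\ell)=t\,w_{k+q-1,k+q+N-1}(\ell-1)$. Thus the terms of $\tau_{N+1,k}$ with $\ell_1=0$ sum to a constant multiple of $\tau_{N,k+q}$. Both are equal to $1$ at $t=0$, so the constant is $1$.
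\end{proof}

\section{Difference equation}

Let $t\to+\infty$ and $N/t\to\eta\in(0,\infty)$. We consider $n=N+O(1)$ and $w=w_{a,b}$ with $a$ fixed and $b=N+O(1)$. Stirling's formula gives, uniformly in $\ell\ge0$,
\begin{equation}\label{V}
\begin{gathered}
 \log w(\ell)=\const(t)-tV(\ell/t)+o(t+\ell),\\
 V(z)=(pz+\eta)\log(pz+\eta)+2z\log z-qz\log(qz)-z,\\
 r(z):=e^{-V'(z)}=\frac{Rz^{p-1}}{(z+\eta/p)^p}.
\end{gathered}
\end{equation}
The same holds for the weights $(\ell-x)w$ with $x\le-1/q$, $x=O(t)$. Note that $V$ is continuous on $[0,\infty)$ and $V(z)/z\to\infty$.

Under these conditions the following two facts are known \cite{DS,J,F}. First, among the densities on $[0,\infty)$ with $0\le\rho\le1$ and $\int\rho=\eta$, there is a unique minimizer $\rho$ of
\[
 -\iint\log|z-z'|\,\rho(z)\rho(z')\,dz\,dz'+\int V\rho\,dz .
\]
It has compact support and is characterized by the existence of a constant $\lambda$ such that
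\begin{equation}\label{var}
 W(z):=V(z)-2\int\log|z-z'|\,\rho(z')\,dz'-\lambda
\end{equation}
satisfies $W\ge0$ almost everywhere on $\{\rho<1\}$ and $W\le0$ almost everywhere on $\{\rho>0\}$. Second, the empirical measure $t^{-1}\sum\delta_{\ell_i/t}$ of the ensemble $(n,w)$ lies outside any given weak neighbourhood of $\rho\,dz$ with probability at most $e^{-\const\cdot t^2}$, the constant being positive.

We also need a tail bound: for a sufficiently large $K$,
\begin{equation}\label{tail}
 \operatorname{Prob}(x\text{ is occupied})\le e^{-x},\qquad x\ge Kt.
\end{equation}
To prove it, move the particle from $x$ to a vacant site $x'\le n$. Each distance from $x'$ occurs at most twice among the other particles. Hence the old probability divided by the new one is at most
\[
 \frac{w(x)}{w(x')}\prod_{i=1}^n\Bigl(1+\frac xi\Bigr)^4\le16^{x+n}\frac{w(x)}{w(x')}\le e^{-2x},
\]
by (\ref{V}). The move is at most $(n+1)$-to-one, and (\ref{tail}) follows.

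Introduce the functions
\[
 G(z)=\int\frac{\rho(z')\,dz'}{z-z'},\quad \Lambda=e^{-G},\qquad
 \psi_n=P_n\sqrt{w/h_n},\quad Q_n(x)=\sum_\ell\frac{P_n(\ell)w(\ell)}{x-\ell}.
\]
By orthogonality,
\begin{equation}\label{gchi}
\begin{gathered}
 g_n(x):=\frac{P_nQ_n}{h_n}=\sum_\ell\frac{\psi_n(\ell)^2}{x-\ell},\qquad
 \chi(x):=\frac{P_{N-1}Q_N}{h_{N-1}}=\sqrt{\frac{h_N}{h_{N-1}}}\sum_\ell\frac{\psi_N(\ell)\psi_{N-1}(\ell)}{x-\ell},\\
 \frac{P_NQ_{N-1}}{h_{N-1}}=1+\chi,\qquad M=\frac{\chi}{g_N},\qquad \chi(1+\chi)=\frac{h_N}{h_{N-1}}\,g_Ng_{N-1}.
\end{gathered}
\end{equation}
The probability that $\ell$ is occupied in the ensemble $(n,w)$ is $\sum_{i<n}\psi_i(\ell)^2$ \cite{J}. So (\ref{tail}) bounds $\psi_n(\ell)^2$ for $\ell\ge Kt$, and $\sqrt{h_N/h_{N-1}}=\sum\ell\,\psi_N\psi_{N-1}=O(t)$. Passing to a subsequence, we may therefore assume that $h_N/(t^2h_{N-1})$ converges and that, locally uniformly off $[0,\infty)$,
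\[
 tg_N(tz)\to g(z),\qquad tg_{N-1}(tz)\to g_-(z),\qquad \chi(tz)\to X(z).
\]
Here $g$ and $g_-$ are Stieltjes transforms of compactly supported probability measures, and $X$ is that of a compactly supported real measure of total mass zero.

The next statement is a form of the Nekrasov equation \cite{BGG}, or of the difference Lax equation of \cite{BB}.

\begin{statement}\label{st:rat}
Let $T=\Lambda+r/\Lambda$ and $S=\Lambda-r/\Lambda$. Then $T$, $Sg$, $Sg_-$ and $S(1+2X)$ are real rational functions, with finite poles at most at $0$ and $-\eta/p$.
\end{statement}
\begin{proof}
For $z<0$, formula (\ref{Heine}) shows that $(P_n'/P_n)(tz)$ is the mean of $\sum_i(tz-\ell_i)^{-1}$ in the ensemble $(n,(\ell-tz)w)$. This mean tends to $G(z)$. Since the zeros of $P_n$ are positive, Vitali's theorem extends the convergence to $\mathbb C\setminus[0,\infty)$. Thus $P_n(tz-1)/P_n(tz)\to\Lambda(z)$.

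The weight satisfies $\varphi^-(\ell)w(\ell)=\varphi^+(\ell)w(\ell-1)$, where
\[
 \varphi^-(x)=x^2\prod_{i=0}^{p-1}(px+b-i),\qquad \varphi^+(x)=t\prod_{i=0}^{p}(qx+a-i).
\]
By this relation and $\varphi^-(0)=0$, all residues of
\[
 H_{n,n'}(x)=\varphi^-(x)P_n(x-1)Q_{n'}(x)-\varphi^+(x)P_{n'}(x)Q_n(x-1)
\]
vanish. The functions $Q_n$ are bounded on circles of half-integer radius, so $H_{n,n'}$ is a polynomial. For $n,n'\in\{N-1,N\}$ its degree is at most $p+2$.

Put $x=tz$ and divide by $\varphi^-$, noting that $\varphi^+/\varphi^-\to r$. By (\ref{gchi}), the polynomials $tH_{N,N}/h_N$, $tH_{N-1,N-1}/h_{N-1}$, $H_{N,N-1}/h_{N-1}$ and $H_{N-1,N}/h_{N-1}$ give the limits
\[
 Sg,\qquad Sg_-,\qquad \Lambda(1+X)-\frac r\Lambda X,\qquad \Lambda X-\frac r\Lambda(1+X).
\]
Each limit is a real polynomial divided by $z^2(pz+\eta)^p$. The difference of the last two is $T$, and their sum is $S(1+2X)$.
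\end{proof}

\section{Equilibrium measure}

For $\nu\ge1$ define
\begin{equation}\label{Ac}
 c(\nu)=\frac{pR(\nu+p-1)^{p-1}}{(\nu+p)^{p+1}},\qquad
 A(\nu)=\frac{R\nu(\nu+p-1)^p}{(\nu+p)^{p+1}},
\end{equation}
and
\[
 L(\nu)=\frac{A-c}{\nu c}-\log\frac Ac=\frac{(\nu-1)(\nu+p)}{p\nu}-\log\frac{\nu(\nu+p-1)}p .
\]
With $Y=\nu^2-p\nu-p(p-1)$, differentiation gives
\begin{equation}\label{der}
 L'=\frac{(\nu-1)Y}{p\nu^2(\nu+p-1)},\qquad (\log\nu c)'=-\frac{Y}{\nu(\nu+p-1)(\nu+p)}.
\end{equation}
Let $\nu_1$ be the largest root of $L$ on $[1,\infty)$. Since $L(1)=0$ and $Y(1)=1-p^2$, we have $\nu_1=1$ for $p=1$ and $\nu_1>1$ for $p\ge2$. Moreover, $L<0$ on $(1,\nu_1)$, $L>0$ on $(\nu_1,\infty)$, and $\nu c(\nu)$ decreases to $0$ on $[\nu_1,\infty)$. The two critical velocities are
\begin{equation}\label{xi}
 \xi_1=q\,\nu_1c(\nu_1),\qquad
 \xi_2=\max_{0\le\vartheta\le\pi/q}\Bigl(-2\sum_{i=1}^p i\cos2i\vartheta\Bigr).
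\end{equation}
We put $\eta_1=\xi_1/q$ and $\eta_2=\xi_2/q$. For $p=1$ both velocities equal $2$.

\begin{statement}\label{st:eq}
If $p\ge2$, then $\eta_1<\eta_2$. For any $p$ and $\eta\ne\eta_1$, the closure $E$ of the set where $0<\rho<1$ is as follows, with $e_1>0$.
\begin{itemize}
\item[\textup{I.}] If $\eta<\eta_1$, then $E=[e_1,e_2]$ and $\rho=0$ off $E$.
\item[\textup{II.}] If $\eta_1<\eta<\eta_2$, then $E=[e_1,e_2]\cup[e_3,e_4]$ with $e_2<e_3$. Here $\rho=1$ on $(0,e_1)$ and $\rho=0$ elsewhere off $E$.
\item[\textup{III.}] If $\eta\ge\eta_2$, then $E=[e_1,e_2]$, $\rho=1$ on $(0,e_1)$ and $\rho=0$ on $(e_2,\infty)$.
\end{itemize}
In all cases $W\ne0$ on $[0,\infty)\setminus E$, and $S/\sqrt D$ is rational, where $D=\prod(z-e_i)$. In cases \textup{I} and \textup{III}, $E$ is the image of the circle $|y|=\alpha$ under
\begin{equation}\label{zy}
 z=\frac{(y+\sigma+A)(y+\sigma+c)}y,\qquad \alpha^2=(\sigma+A)(\sigma+c),\qquad \sigma=\frac{pAc}\eta.
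\end{equation}
In case \textup{I}, $A$ and $c$ are given by (\ref{Ac}), where $\nu>\nu_1$ solves $\nu c(\nu)=\eta$. In case \textup{III}, $A=\eta$ and $c=1$.
\end{statement}
\begin{proof}
We assume $p\ge2$ until the last paragraph.

\emph{Step 1: the Riemann surface.} For $z>0$ the number $\Lambda(z+i0)$ has argument $\pi\rho(z)$ and solves $\Lambda^2-T\Lambda+r=0$. If $T^2<4r$, then $|\Lambda|^2=r$ and $\cos\pi\rho=T/(2\sqrt r)$. Otherwise $\rho$ is $0$ or $1$, according to the sign of $T$. Hence $\rho$ and $W'=\log(|\Lambda|^2/r)$ are continuous on $(0,\infty)$. The set $E$ consists of finitely many disjoint intervals, say $d+1$, which we call bands, and $W=W'=0$ on them.

The point $0$ is not in $E$. Otherwise $T(0)=0$, because $r(0)=0$, whereas $\Lambda>1$ and $T\ge1-|r|$ for $z<0$. Let $\varepsilon\in\{0,1\}$ be the value of $\rho$ on $(0,e_1)$. The function $\Lambda$ is meromorphic off $E$, and it has no zeros or poles except a pole of order $\varepsilon$ at $0$.

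Let $\sqrt D\sim z^{d+1}$ at infinity. The function $S/\sqrt D$ has a rational square and no jump on $E$, so it is rational. Thus $\Lambda$ is meromorphic on the Riemann surface of $\sqrt D$ and equals $r/\Lambda$ on the second sheet. The differential $d\log(\Lambda^2/r)$ changes sign when the sheets are interchanged, and its only poles are simple ones above $0$, $-\eta/p$ and $\infty$. Therefore
\begin{equation}\label{Phi}
 \Phi:=V''-2G'=\frac{\Pi(z)}{z(pz+\eta)\sqrt{D(z)}},\qquad \deg\Pi\le d+2,
\end{equation}
with a nonzero polynomial $\Pi$. On $(0,\infty)\setminus E$ we have $W''=\Phi$, and inside the bands $2\pi\rho'=\im\Phi(z+i0)$.

\emph{Step 2: the number of bands.} We first use convexity, as in \cite{DS}. On an interval where $\rho=1$,
\begin{equation}\label{conc}
 G'(z)=\frac1z+\int_0^\infty\frac{1-\rho(z')}{(z-z')^2}\,dz'>\frac1z,\qquad
 W''<\frac{p^2}{pz+\eta}-\frac qz<0.
\end{equation}
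Since $W'=0$ at both ends of a gap between bands, $\rho=0$ in every gap. If $\varepsilon=1$, then (\ref{conc}) also gives $W<0$ on $[0,e_1)$. To the right of the last band we have $z>\eta$, because $\rho\le1$. There $V''>0$ and $G'<0$, so $W>0$.

By Rolle's theorem, $\Pi$ has at least two zeros in each of the $d$ gaps. It also has a zero inside each of the $d+1-\varepsilon$ bands at both ends of which $\rho=0$. Hence $3d+1-\varepsilon\le d+2$, that is, either $d=0$ or $d=\varepsilon=1$. In the latter case $\Pi$ has only two zeros in the gap, so $W$ does not vanish there.

\emph{Step 3: one-band solutions.} Let $d=0$. Write $z=y+\beta+\alpha^2/y$, where $|y|>\alpha$ is the first sheet. The points of the second sheet above $z=-\eta/p$ and $z=0$ can be written as $y=-\sigma$ and $y=-\sigma-c$, and the point of the first sheet above $0$ as $y=-\sigma-A$. Here $\sigma>0$ and $A>c>0$, and we obtain (\ref{zy}). The zeros and poles of $\Lambda$ are known on both sheets, and $\Lambda=1$ at $y=\infty$. Therefore
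\begin{equation}\label{Lam}
 \Lambda=\frac{y\,(y+\sigma+c)^{p-1+\varepsilon}}{(y+\sigma+A)^\varepsilon(y+\sigma)^p}.
\end{equation}
The conditions $\Lambda(y)\Lambda(\alpha^2/y)=r$ and $G\sim\eta/z$ are equivalent to
\[
 (\sigma+A)^{1-\varepsilon}(\sigma+c)^{p+\varepsilon}=R\sigma^p,\qquad
 \eta=\sigma-(p-1)c+\varepsilon(A-c).
\]
For $\varepsilon=0$, put $\nu=\eta/c$. Together with $\eta\sigma=pAc$, these equations give $\sigma=(\nu+p-1)c$ and (\ref{Ac}), and $A>c$ means $\nu>1$. For $\varepsilon=1$ they give $(\sigma-pc)(\sigma+A)=0$, whence $c=1$, $\sigma=p$ and $A=\eta>1$.

Conversely, each such set of parameters defines a real density $\rho=\pi^{-1}\arg\Lambda(z+i0)$ of mass $\eta$. For it, (\ref{Phi}) holds with $d=0$, and $W=W'=0$ on the band for a suitable $\lambda$. It remains to decide when $0\le\rho\le1$ and the inequalities after (\ref{var}) hold. Once $0\le\rho\le1$ is known, Step 2 supplies these inequalities on $(e_2,\infty)$, and also on $[0,e_1)$ if $\varepsilon=1$.

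\emph{Step 4: the case $\varepsilon=0$.} Let $\Xi(y)=z\Lambda=(y+\sigma+A)(y+\sigma+c)^p/(y+\sigma)^p$. Then
\[
 W'=\log\frac{\Xi(y)}{\Xi(\alpha^2/y)}\quad\text{on }(0,e_1),\qquad z\,d\log\Xi=\Bigl(1+\frac\eta{y+\sigma}\Bigr)dy.
\]
Integration by parts gives
\[
 W(0)=-\int_{y=-\sigma-A}^{y=-\sigma-c}\log\Xi\,dz=A-c-\eta\log\frac Ac=\eta L(\nu).
\]
So $\nu\ge\nu_1$ is necessary.

Let $\nu\ge\nu_1$. Since $W'(+0)=+\infty$ and $W(0)\ge0=W(e_1)$, the function $W'$ has a zero in $(0,e_1)$. As $W'(e_1)=0$, the polynomial $\Pi$ also has a zero there. It has another zero inside the band, because $\rho$ vanishes at both ends, and $\deg\Pi\le2$ allows no more. It follows that $W$ first increases and then decreases on $(0,e_1)$, so $W>0$ there. It also follows that $\rho$ has one sign inside the band, which is positive since $\eta>0$. Finally, for $\im y>0$ we have $\arg(y+\sigma+c)<\arg(y+\sigma)$, whence $\arg\Lambda<\arg y<\pi$ and $\rho<1$. Thus the minimizer has $d=\varepsilon=0$ exactly when $\eta\le\eta_1$, and $W(0)>0$ when $\eta<\eta_1$.

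\emph{Step 5: the case $\varepsilon=1$.} Now $\alpha^2=pq+q\eta$. On the upper half of the circle $|y|=\alpha$ we have
\[
 \pi\rho=\Theta(y):=q\arg(y+q)-p\arg(y+p)<\pi.
\]
The zeros of the harmonic function $\Theta$ in the upper half-plane form the arc
\[
 y+q=e^{ip\vartheta}\frac{\sin q\vartheta}{\sin\vartheta},\qquad
 y+p=e^{iq\vartheta}\frac{\sin p\vartheta}{\sin\vartheta},\qquad 0<\vartheta<\frac\pi q,
\]
which joins $0$ to $-q$. The boundary values of $\Theta$ are $\pi$, $-p\pi$ and $0$ on $(-\infty,-q)$, $(-q,-p)$ and $(-p,\infty)$. Hence $\Theta<0$ exactly in the domain between this arc and $[-q,0]$. On the arc, by Fej\'er's formula,
\[
 |y|^2-pq=q|y+p|^2-p|y+q|^2=\frac{q\sin^2p\vartheta-p\sin^2q\vartheta}{\sin^2\vartheta}=-2\sum_{i=1}^pi\cos2i\vartheta .
\]
At $\vartheta=\pi/q$ this function equals $q$ and has a negative derivative, so $\eta_2>1$. The circle avoids the domain $\Theta<0$ exactly when $q\eta\ge\xi_2$. Thus the minimizer has $d=0$, $\varepsilon=1$ exactly when $\eta\ge\eta_2$.

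The minimizer is unique, so the ranges found in Steps 4 and 5 are disjoint and $\eta_1<\eta_2$. Between them only $d=\varepsilon=1$ is left.

For $p=1$ we check (\ref{Lam}) directly. If $\eta>1$, the solution with $\varepsilon=1$ is the minimizer by the computation in Step 5. If $\eta<1$, take $\varepsilon=0$. Then $\Lambda=y/(y+\sigma)$ gives $0<\rho<1$ inside the band, and $V''>0$ gives $W''>0$ outside it.
\end{proof}

In case II the end points satisfy explicit equations. The cubic $\Pi$ in (\ref{Phi}) is fixed by the residues $-q$ and $p$ of $\Phi$ at $0$ and $-\eta/p$, and by the expansion $\Phi=z^{-1}+\eta z^{-2}+\dots$. The conditions on $\rho$ and $W$ then give
\[
 \int_{e_2}^{e_3}\Phi\,dz=\int_{e_2}^{e_3}z\Phi\,dz=0,\qquad
 \int_{e_1}^{e_2}\im\Phi(z+i0)\,dz=-2\pi,\qquad
 \lim_{z\to+\infty}\Bigl(\int_{e_4}^z\Phi-\log\frac zR\Bigr)=0.
\]

\section{Solution asymptotics}

In case II define
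\begin{equation}\label{per}
 \omega=\int_{e_2}^{e_3}\frac{dz}{\sqrt{|D|}},\qquad
 \omega'=i\int_{e_1}^{e_2}\frac{dz}{\sqrt{|D|}},\qquad
 \delta=\int_{-\eta/p}^0\frac{dz}{\sqrt{|D|}},
\end{equation}
and let $\zeta$ be the Weierstrass zeta function with half-periods $\omega,\omega'$. The integral $v=\int_z^{e_1}dz/\sqrt D$ identifies the Riemann surface with the torus $\mathbb C/(2\omega\mathbb Z+2\omega'\mathbb Z)$. The sheets are interchanged by $v\mapsto-v$, and the points above $[e_2,e_3]$ fill the line $\omega'+\mathbb R$. The points $0$, $-\eta/p$ and $\infty$ of the first sheet correspond to real values $0<v_1<v_2<v_\infty<\omega$, and $\delta=v_2-v_1$.

\begin{statement}\label{st:m}
Let $\eta\ne\eta_1$. Along the subsequence chosen in Section 2, $M(tz)/t$ tends to a function $m(z)$ off $[0,\infty)$. Also, $M(x)/t\to m(z)$ if $x\le-1/q$ and $x/t\to z$. In cases \textup{I} and \textup{III},
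\begin{equation}\label{m1}
 m=\alpha^2/y\quad(|y|>\alpha),\qquad m(0)=-\sigma-c,\qquad m(-\eta/p)=-\sigma.
\end{equation}
In case \textup{II}, there is $\gamma\in\omega'+\mathbb R$ such that
\begin{equation}\label{m2}
 m=\zeta(v-\gamma)-\zeta(v+v_\infty)+\const.
\end{equation}
Moreover, $M(0)/t\to m(0)$ in case \textup{I}, and the site $0$ is occupied with probability tending to $1$ in cases \textup{II} and \textup{III}.
\end{statement}
\begin{proof}
We first show that the sites away from $E$ are frozen. Take any ensemble satisfying (\ref{V}), and a configuration whose empirical measure is close to $\rho\,dz$. Moving one particle from $x$ to a vacant site $x'$, with $x,x'\le Kt$, multiplies its probability by
\[
 \exp t\bigl(W(x/t)-W(x'/t)+\epsilon\bigr).
\]
Here $\epsilon$ is uniformly small if the neighbourhood of $\rho\,dz$ is small and $t$ is large. The singularity of the logarithm is harmless: the particles occupy distinct integers, so those within distance $\epsilon't$ of $x$ or $x'$ contribute $O(\epsilon'\log(1/\epsilon'))$ to $\epsilon$.

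Such a configuration has both occupied and vacant sites in $tE$, where $W=0$. If an occupied site has $W$ positive and bounded away from zero, we move its particle into $tE$. If a vacant site has $W$ negative and bounded away from zero, we fill it from $tE$. Either move increases the probability by a factor exponential in $t$ and is $O(t)$-to-one. By Statement \ref{st:eq} and (\ref{tail}), outside any neighbourhood of $E$ all sites with $\rho=0$ are therefore vacant, and all sites with $\rho=1$ are occupied, up to an event of exponentially small probability. This proves the assertion about the site $0$.

The number $\psi_n(\ell)^2$ is the difference between the occupation probabilities for $n+1$ and $n$ particles. So the measures in (\ref{gchi}) have exponentially small total variation away from $E$. Consequently the limit measures are supported on $E$, and $tg_N(x)\to g(z)$, $\chi(x)\to X(z)$ also for $x\le-1/q$, $x/t\to z$. As $g\ne0$ on $(-\infty,0]$, we obtain the stated convergence with $m=X/g$.

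By Statements \ref{st:rat} and \ref{st:eq}, the functions $g\sqrt D$, $g_-\sqrt D$ and $(1+2X)\sqrt D$ are real and rational. They have no finite poles off $E$. A Stieltjes transform of a finite real measure is $O(1/|\im z|)$, which excludes poles at the end points of $E$ and multiple poles inside $E$. A simple pole inside $E$ would give the measure an imaginary atom, since $\sqrt D$ is imaginary there. So all three functions are monic polynomials, of degrees $d$, $d$ and $d+1$.

For $d=0$, the estimate $X=O(z^{-2})$ gives $(1+2X)\sqrt D=z-\beta$ and $m=(z-\beta-\sqrt D)/2=\alpha^2/y$. The values in (\ref{m1}) follow from (\ref{zy}).

For $d=1$ write $g=(z-\mu)/\sqrt D$ and $1+2X=\varpi(z)/\sqrt D$. Positivity of the measure on both bands gives $\mu\in[e_2,e_3]$. The last identity in (\ref{gchi}) shows that $\varpi^2-D$ is divisible by $z-\mu$. Hence
\[
 m=\frac{\varpi-\sqrt D}{2(z-\mu)}
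\]
has exactly two poles on the torus, both simple. One is a point $\gamma$ above $\mu$. The other is $v=-v_\infty$, where $m\sim z\sim-1/(v+v_\infty)$. This is (\ref{m2}), the usual form of a two-band Weyl function \cite{T}.

Finally, $P_n(0)/P_n(-1)$ is the mean of $\prod\ell_i/(\ell_i+1)$ in the ensemble $(n,(\ell+1)w)$. In case I, with probability tending to $1$ there are no particles in $[0,te_1/2]$, so this mean tends to $e^{G(0)}$. Taking $n=N-1$ and $n=N$, we get $M(0)/M(-1)\to1$.
\end{proof}

We can now describe the whole wave.

\begin{theorem}\label{th}
Let $u_j(t)$ solve (\ref{BL}), (\ref{step}), and let $\xi_1,\xi_2$ be given by (\ref{xi}), so that $\xi_1<\xi_2$ for $p\ge2$. Let $t\to+\infty$ and $j/t\to\xi$, where $0<\xi<\infty$ and $\xi\ne\xi_1$.

\textup{I.} If $\xi<\xi_1$, let $\nu>\nu_1$ be the unique solution of $(p+1)\nu c(\nu)=\xi$. Then, with $A$ and $c$ from (\ref{Ac}),
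\[
 u_j(t)=\begin{cases}A(\nu)+o(1),& j\equiv1\pmod{p+1},\\ c(\nu)+o(1),& j\not\equiv1\pmod{p+1}.\end{cases}
\]

\textup{II.} If $\xi_1<\xi<\xi_2$, take the parameters (\ref{per}) for $\eta=\xi/(p+1)$ and put
\[
 U(\theta)=\zeta(\theta+\omega'+\delta)-\zeta(\theta+\omega')+\zeta(p\delta)-\zeta((p+1)\delta).
\]
This is a nonconstant real $2\omega$-periodic function of $\theta\in\mathbb R$. There are real phases $\theta=\theta(j,t)$ such that
\[
 u_{j+i}(t+s)=U(\theta+i\delta+s)+o(1),
\]
uniformly for bounded $i\in\mathbb Z$ and bounded $s\in\mathbb R$.

\textup{III.} If $\xi\ge\xi_2$, then $u_j(t)\to1$.
\end{theorem}
\begin{proof}
It suffices to show that every sequence of pairs $(j,t)$ has a subsequence along which the assertion holds. We write $j=k+q(N-1)$ with $k$ bounded, so that $N/t\to\eta=\xi/q$, and we may take $k$ constant.

In case I take $1\le k\le q$. For $k\ge2$, Statement \ref{st:M}(a) and (\ref{m1}) give $u_j\to m(-\eta/p)-m(0)=c$. For $k=1$, Statement \ref{st:M}(b) gives $u_j\to\eta\sigma/(pc)=A$.

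In cases II and III, Statements \ref{st:M}(c) and \ref{st:m} show that $\tau_{N,k}/f_{k+q(N-1)}\to1$ for every fixed $k\ge1$, including $k>q$. So for any representation of $j$ with fixed $k\ge2$,
\begin{equation}\label{ulim}
 u_j\to m(-\eta/p)-m(0),
\end{equation}
where $m$ corresponds to the weight $w_{k-2,k+N-1}$. In case III this limit is $c=1$.

Consider case II. The function $\Lambda$ has poles of orders $1$ and $p$ at $v_1$ and $-v_2$, and zeros of orders $p$ and $1$ at $-v_1$ and $-v_\infty$. By Abel's theorem,
\[
 v_1+v_\infty\equiv p\delta,\qquad v_2+v_\infty\equiv q\delta\pmod{2\omega}.
\]
In particular $\zeta(p\delta)$ and $\zeta(q\delta)$ are finite, and $U$ is nonconstant because $0<\delta<\omega$. By (\ref{m2}), the limit (\ref{ulim}) equals $U(\theta)$ with $\theta=\gamma-v_2-\omega'$.

To compare neighbouring sites we keep $N$ fixed and vary $k$. Suppose that $\hat w=\const\cdot(\ell-x_*)w$, where $x_*/t$ tends to $z_*\in\{0,-\eta/p\}$, and let $v_*\in\{v_1,v_2\}$ be the corresponding point. Christoffel's formula and the three-term recurrence give
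\begin{align*}
 (x-x_*)\hat P_{N-1}(x)&=\bigl(1-M(x)/M(x_*)\bigr)P_N(x),\\
 (x-x_*)\hat P_N(x)&=\bigl(x-M(x)-x_*+M(x_*)\bigr)P_N(x).
\end{align*}
In the limit,
\[
 \hat m=\const\cdot\frac{m-m(z_*)}{z-m-z_*+m(z_*)}.
\]
The denominator has poles at $v_\infty$ and $\gamma$, so its zeros are $v_*$ and $\gamma+v_\infty-v_*$. The pole of the numerator at $\gamma$ cancels. Hence the pole of $\hat m$ on the line $\omega'+\mathbb R$ is $\hat\gamma=\gamma+v_\infty-v_*$.

The weights for $k$ and $k+1$ have a common transform of this kind:
\[
 w_{k-1,k+N-1}=(q\ell+k-1)\,w_{k-2,k+N-1}=(p\ell+k+N)\,w_{k-1,k+N}.
\]
Therefore $\gamma_k-v_1\equiv\gamma_{k+1}-v_2$, that is, $\gamma_{k+1}\equiv\gamma_k+\delta$. Any bounded window of sites can be covered with a single $N$ and bounded $k\ge2$. By a diagonal choice of the subsequence, $u_{j+i}(t)\to U(\theta+i\delta)$ for all $i$.

It remains to include the shift $s$. As a function of $\phi=\theta+\omega'$, $U$ is elliptic, with poles at $0$ and $-\delta$ and zeros at $p\delta$ and $-q\delta$. Thus
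\[
 \frac{U'}{U}=\zeta(\phi+q\delta)-\zeta(\phi+\delta)-\zeta(\phi)+\zeta(\phi-p\delta)
 =\sum_{i=1}^p\bigl(U(\theta+i\delta)-U(\theta-i\delta)\bigr),
\]
and $U(\theta+i\delta+s)$ solves (\ref{BL}) on $\mathbb Z$. The part already proved, applied at the times $t+s$, bounds $u_{j+i}(t+s)$ by $\max U+o(1)$, uniformly for bounded $i$ and $s$. By (\ref{BL}) and the Arzel\`a--Ascoli theorem, a subsequence converges to a bounded solution of (\ref{BL}) on $\mathbb Z$ with initial values $U(\theta+i\delta)$. Bounded solutions are unique by Gronwall's inequality, which completes the proof.
\end{proof}

As $\xi\to0$ we have $A\to R$ and $c\to0$, in agreement with the fixed-$j$ limits of \cite{AS,A}. For $p=1$ the theorem gives $A,c=(1\pm\sqrt{1-\xi/2})^2$, the leading term found in \cite{ASu}. The first new case is $p=2$, where
\[
 \xi=\frac{81\nu(\nu+1)}{2(\nu+2)^3},\qquad A=\frac{27\nu(\nu+1)^2}{4(\nu+2)^3},\qquad c=\frac{27(\nu+1)}{2(\nu+2)^3}.
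\]
Here $4.4<\nu_1<4.42$, and the elliptic zone extends from $\xi_1\approx3.67$ to $\xi_2=33/8$.

Formula (\ref{der}) explains why the Volterra chain is exceptional. The curve (\ref{Ac}) joins the state $(R,0)$ at $\nu=\infty$ to the initial state $(1,1)$ at $\nu=1$. For $p=1$, the velocity $\xi=q\nu c(\nu)$ is monotone along it. For $p\ge2$ it has an interior maximum, so the periodic profile would overturn before reaching the initial state. The solution leaves this curve before the turning point, at $\nu=\nu_1$, when the particles of the ensemble begin to occupy the sites near $0$.

\section{Further generalizations}

Two directions are left open here.

1) Theorem \ref{th} gives the leading term without an error estimate. It does not determine the phase $\theta(j,t)$, and it excludes the ray $\xi=\xi_1$. We expect the phase to be governed by the number of particles in the second band. Finding it would require the next order in the expansion of $Z_N$.

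2) Adler \cite{A} found a wider family of initial data with hypergeometric solutions. It is natural to try the same method on this family, since Statement \ref{st:rat} uses only the rationality of $w(\ell)/w(\ell-1)$ and the asymptotic form of the weight. Negative time needs a different argument, because the weights $w_{a,b}$ then alternate in sign.

\end{document}
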